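# A short proof of the Shimura correspondence for the eta multiplier

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ahlgren, Andersen and Dicks proved that cusp forms of weight $\lambda+\frac12$, level $N$ and multiplier $\psi\nu^r$ lift to cusp forms of weight $2\lambda$ and level $6N$ which are new at 2 and 3, with explicit Atkin–Lehner eigenvalues. If $3\mid r$, the lift has level $2N$ and is new at 2. Their proof constructs and analyses two theta kernels. We give a short proof of the full theorem that constructs no kernel. The classical Shimura lift yields the required $L$-function with one or two Euler factors missing. A Rankin–Selberg integral shows that restoring these factors creates only finitely many poles, and an elementary division lemma then forces the restored series to be modular. The level, the newness and the signs all follow from its $U_p$-eigenvalues.

## 1. Introduction

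### The theorem

Write $z=x+iy$ and $q=e^{2\pi iz}$. For $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\mathrm{SL}_2(\mathbb Z)$, define $\nu$ by $\eta(\gamma z)=\nu(\gamma)(cz+d)^{1/2}\eta(z)$. Let $r$ be odd and let $\psi$ be a Dirichlet character modulo $N$. The space $S_{\lambda+1/2}(N,\psi\nu^r)$ consists of the cusp forms with
$$F(\gamma z)=\psi(d)\nu(\gamma)^r(cz+d)^{\lambda+1/2}F(z)\qquad(\gamma\in\Gamma_0(N)).$$

We treat two cases together, using the following notation.

| | $P$ | $m$ | $\rho$ | $\delta$ | $\chi$ |
|---|---|---|---|---|---|
| $3\nmid r$ | $6$ | $24$ | $r$ | $0$ | $\left(\frac{12}{\cdot}\right)$ |
| $3\mid r$ | $2$ | $8$ | $r/3$ | $1$ | $\left(\frac{-4}{\cdot}\right)$ |

Every form in the space has an expansion $F=\sum a(n)q^{n/m}$ supported on $n\equiv\rho\pmod m$. For such a series and a squarefree $t\ge1$, put $\mathcal S_t(F)=\sum_{n\ge1}b(n)q^n$, where
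$$D(s):=\sum_{n\ge1}\frac{b(n)}{n^s}=L(s-\lambda+1,\omega)\sum_{n\ge1}\frac{\chi(n)a(tn^2)}{n^s},\qquad\omega=\psi\left(\tfrac{\cdot}{t}\right).\tag{1}$$

For a prime $p\nmid P$, the Hecke operator $T_{p^2}$ replaces $a(n)$ by
$$a(p^2n)+\chi(p)\left(\frac{(-1)^{(\rho-1)/2}\,n}{p}\right)\psi(p)p^{\lambda-1}a(n)+\psi(p)^2p^{2\lambda-1}a(n/p^2).\tag{2}$$
On power series, $U_p$ sends $\sum c(n)q^n$ to $\sum c(pn)q^n$, and $V_p$ sends it to $\sum c(n)q^{pn}$. We put $T_p=U_p+\psi(p)^2p^{2\lambda-1}V_p$.

In even weight $k$ we write $(f|\gamma)(z)=(\det\gamma)^{k/2}(cz+d)^{-k}f(\gamma z)$. Let $p\nmid R$ and let $\xi$ be a character modulo $R$. A form in $S_k(pR,\xi)$ is *new at $p$* if it is orthogonal to $\varphi(z)$ and $\varphi(pz)$ for every $\varphi\in S_k(R,\xi)$. The Atkin–Lehner operator on $S_k(pR,\xi)$ is given by any integral matrix
$$W_p=\begin{pmatrix}pa&1\\pRc&p\end{pmatrix},\qquad pa-Rc=1.\tag{3}$$
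These conventions agree with those of [1].

**Theorem** ([1, Theorems 1.1 and 1.2]). *Let $\lambda,N\ge1$ with $(N,P)=1$, let $t\ge1$ be squarefree, and let $F\in S_{\lambda+1/2}(N,\psi\nu^r)$. If $\lambda=1$, assume that $F(mz)$ is orthogonal to the unary theta series of level $m^2N$ with the same weight and multiplier. Then:*

(a) *$\mathcal S_t(F)\in S_{2\lambda}(PN,\psi^2)$. For each prime $p\mid P$, this form is new at $p$ and*
$$\mathcal S_t(F)\,|\,W_p=-\psi(p)\left(\frac{4p}{\rho}\right)\mathcal S_t(F).$$

(b) *For each prime $p\nmid P$ we have $\mathcal S_t(T_{p^2}F)=\chi(p)\,T_p\,\mathcal S_t(F)$.*

### Previous work

The classical correspondence, for the theta multiplier, is due to Shimura [10], Niwa [8] and Cipra [4]. Applied to $F(24z)$, it gives a form of level $288N$. It does not give the exact level at 2 and 3, the newness, or the signs. For $N=1$, Yang [12] obtained these by comparing trace formulas.

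The theorem above is due to Ahlgren, Andersen and Dicks, and theirs is the only proof for general $N$ that I know of. It occupies Sections 4–6 of [1]. They build a rank three theta kernel from the Weil representation and Hermite polynomials. They prove that the theta integral is holomorphic, compute its Fourier expansion, and compute the action of $U_p$ and $W_p$ on the kernel and on its Fricke transform. Cuspidality for $\lambda=1$ needs a separate argument, which uses the classical correspondence. The case $3\mid r$ needs a second kernel.

Later work treats $N=1$. Boylan and Swati [3] give explicit formulas for lifts and a constructive proof of Yang's result. Williams [11] gives a holomorphic kernel for $\lambda\ge2$ and $3\nmid r$, based on an identity for Kloosterman sums.

### What is new

The contribution of this paper is the proof. It treats all $r,t,\lambda,N,\psi$ at once, and it uses no Weil representation, trace formula or decomposition into eigenforms. It has four steps.

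1. By the classical correspondence, $\sum_{(n,P)=1}b(n)q^n$ is a cusp form of some large level.
2. The function $D(s)$ has at most two poles.
3. If the $L$-function of a cusp form of weight $k$, divided by $1-\alpha p^{-s}$ with $|\alpha|=p^{k/2-1}$, has finitely many poles, then the quotient is again the $L$-function of a cusp form.
4. The eigenvalue of $U_p$, which can be read off from (1), determines the level at $p$, the newness and the Atkin–Lehner eigenvalue.

Step 3 replaces the theta kernel, and I know of no reference for it in this form. The general idea of detecting an Euler factor by its vertical progression of poles is familiar; compare Deligne and Serre [5, §4]. Step 2 is the Rankin–Selberg convolution with a theta series, as in [10]. Step 4 uses the trace operator of Atkin–Lehner [2] and Li [7], which also appears in [1].

## 2. Quoted results and first reductions

We use no result of [1]. We quote the following classical facts. Here $\nu_\theta$ is the multiplier of $\sum_{n\in\mathbb Z}q^{n^2}$ on $\Gamma_0(4)$, so that $\nu_\theta(\gamma)^2=\left(\frac{-4}{d}\right)$.

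**(A) The classical lift** ([10], [8], [4]; see [9, Theorem 3.14]). Let $\Psi$ be a character modulo $4M$, let $\lambda\ge1$, and let $\sum a(n)q^n\in S_{\lambda+1/2}(4M,\Psi\nu_\theta^{2\lambda+1})$. If $\lambda=1$, assume that this form is orthogonal to the unary theta series in the space. Then for squarefree $t\ge1$,
$$\sum_{n\ge1}\ \sum_{d\mid n}\Psi(d)\left(\frac{(-1)^\lambda t}{d}\right)d^{\lambda-1}a(tn^2/d^2)\,q^n\in S_{2\lambda}(2M,\Psi^2).$$

**(B) Theta series.** By the identities of Euler and Jacobi,
$$\vartheta(z):=\eta(z)^{2\delta+1}=\sum_{n\ge1}\chi(n)n^\delta q^{n^2/m}.$$
The form $\vartheta(mz)$ has weight $\delta+\frac12$ and multiplier $\chi\nu_\theta$ on $\Gamma_0(m^2)$ [10, Proposition 2.2].

**(C) Eta quotients** ([9, Theorem 1.64]). Suppose that $\ell=\frac12\sum_{j\mid t}r_j$ is an integer and that $\sum jr_j\equiv\sum(t/j)r_j\equiv0\pmod{24}$. Then $\prod_{j\mid t}\eta(jz)^{r_j}$ transforms on $\Gamma_0(t)$ with weight $\ell$ and character $\left(\frac{(-1)^\ell\prod j^{r_j}}{\cdot}\right)$.

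**(D) Integral weight** ([6, Chapters 5–7]). Let $k$ be even and let $g\in S_k(M,\xi)$.

- The twist of $g$ by a primitive quadratic character of conductor $C$ lies in $S_k(C^2M,\xi)$.
- If $p\mid M$, then $U_pg\in S_k(M,\xi)$.
- The series $L(g,s)$ converges absolutely for $\operatorname{Re}s>(k+1)/2$.
- With $H=\left(\begin{smallmatrix}0&-1\\M&0\end{smallmatrix}\right)$, we have $g|H\in S_k(M,\bar\xi)$ and $g|H|H=g$.
- The function $\Lambda(g,s)=(\sqrt M/2\pi)^s\Gamma(s)L(g,s)$ is entire and equals $i^k\Lambda(g|H,k-s)$.

We now take the hypotheses of the theorem. If $(n,P)=1$, then $n^2\equiv1\pmod m$. So unless $t\equiv\rho\pmod m$, both $\mathcal S_t(F)$ and $\mathcal S_t(T_{p^2}F)$ vanish and there is nothing to prove. **From now on, assume $t\equiv\rho\pmod m$.**

Then $(t,P)=1$, and $\omega$ is a Dirichlet character modulo $Nt$. Quadratic reciprocity gives
$$\left(\frac{(-1)^{(\rho-1)/2}\,t}{\cdot}\right)=\left(\frac{\cdot}{t}\right),\qquad\text{and}\qquad\omega(p)=\psi(p)\left(\frac{4p}{\rho}\right)\quad\text{for }p\mid P.\tag{4}$$

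For every prime $p$ put $\alpha_p=\omega(p)p^{\lambda-1}$. For $p\mid P$ we have $\chi(p)=0$, so the last sum in (1) contains no multiple of $p$. Hence
$$b(pn)=\alpha_pb(n)\quad(p\mid P),\qquad\sum_{(n,P)=1}\frac{b(n)}{n^s}=D(s)\prod_{p\mid P}(1-\alpha_pp^{-s}).\tag{5}$$

## 3. The coefficients prime to $P$

**Lemma 1.** *The series $g=\sum_{(n,P)=1}b(n)q^n$ lies in $S_{2\lambda}(m^4N,\psi^2)$.*

*Proof.* The quotient $F/\eta^r=F/\vartheta^\rho$ transforms on $\Gamma_0(N)$ with integral weight and character $\psi$. By (B), the cusp form $F(mz)$ therefore has the following multiplier on $\Gamma_0(m^2N)$:
$$\psi\,(\chi\nu_\theta)^\rho=\Psi\nu_\theta^{2\lambda+1},\qquad\Psi=\psi\chi\left(\tfrac{-4}{\cdot}\right)^{\lambda+(\rho-1)/2}.$$
Apply (A) to $F(mz)$. By (4), for $(n,P)=1$ the $n$th coefficient of the lift is
$$\sum_{d\mid n}\chi(d)\omega(d)d^{\lambda-1}a(tn^2/d^2)=\chi(n)b(n).$$
So $g$ is the twist of this lift by $\chi$, whose conductor divides $m$. ∎

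## 4. The poles of $D(s)$

**Lemma 2.** *The function $D(s)$ extends meromorphically to $\mathbb C$, with no poles outside $\{\lambda-1,\lambda+1\}$.*

*Proof.* Put $Q=Nt$, $X=\Gamma_0(Q)\backslash\mathbb H$, $d\mu=y^{-2}dx\,dy$ and $\kappa=\lambda-\delta\ge0$.

*The integrand.* We have $t-\rho\equiv1-t\rho\equiv0\pmod m$ and $(2\delta+1)m=24$. So (C) applies to
$$\vartheta(tz)/\eta(z)^r=\big(\eta(tz)\,\eta(z)^{-\rho}\big)^{2\delta+1},$$
and by (4) its character is $\left(\frac{\cdot}{t}\right)$. Thus $\vartheta(tz)$ has multiplier $\left(\frac{\cdot}{t}\right)\nu^r$ on $\Gamma_0(t)$. The factor $\nu^r$ therefore cancels in
$$\Phi(z)=y^{(\lambda+\delta+1)/2}F(z)\,\overline{\vartheta(tz)},$$
and we obtain
$$\Phi(\gamma z)=\omega(d)\left(\frac{cz+d}{|cz+d|}\right)^{\kappa}\Phi(z)\qquad(\gamma\in\Gamma_0(Q)).\tag{6}$$
The function $\Phi$ is bounded and decays exponentially at every cusp.

Let $\mathcal L_z\subset\mathbb C$ be the lattice of the vectors $v=(cz+d)/\sqrt y$ with $c,d\in\mathbb Z$. For $A>2$, the sum $Z_A(z)=\sum_{0\ne v\in\mathcal L_z}|v|^{-A}$ is $\mathrm{SL}_2(\mathbb Z)$-invariant, and it is $O(y^{A/2})$ on the standard fundamental domain. Hence
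$$\int_X|\Phi|\,Z_A\,d\mu<\infty\qquad(A>2).\tag{7}$$
Below, $\sum'$ runs over the nonzero $v=(cz+d)/\sqrt y$ with $Q\mid c$.

*Unfolding.* Let $w=s-\lambda+1$ have large real part, and put
$$E(z,w)={\sum}'\,\omega(d)\,(v/|v|)^\kappa\,|v|^{-w}.$$
If $\omega(d)\ne0$, then $\gcd(c,d)$ is prime to $Q$. Extracting this gcd and using (6), we get
$$\Phi(z)E(z,w)=2L(w,\omega)\sum_{\gamma\in\Gamma_\infty\backslash\Gamma_0(Q)}\Phi(\gamma z)\,(\operatorname{Im}\gamma z)^{w/2},$$
where $\Gamma_\infty$ is the stabilizer of $\infty$. All exponents of $q$ in $F(z)$ and $\vartheta(tz)$ lie in $\rho/m+\mathbb Z$, so
$$\int_0^1F(z)\overline{\vartheta(tz)}\,dx=\sum_{n\ge1}\chi(n)n^\delta a(tn^2)e^{-4\pi tn^2y/m}.$$
Therefore
$$\int_X\Phi E\,d\mu=2L(w,\omega)\int_0^\infty\!\!\int_0^1\Phi\,y^{w/2}\,\frac{dx\,dy}{y^2}=2\left(\frac m{4\pi t}\right)^{\frac{s+\delta}2}\Gamma\!\left(\frac{s+\delta}2\right)D(s).\tag{8}$$

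*Continuation.* This is the usual argument of Riemann and Rankin. Let $\phi(v)=v^\kappa e^{-\pi|v|^2}$, a Schwartz function on $\mathbb C$. For $u>0$ put
$$J(u)=\int_X\Phi(z)\,{\sum}'\,\omega(d)\phi(uv)\,d\mu.$$
Termwise integration, justified by (7), gives
$$\int_0^\infty J(u)u^{w-1}du=\tfrac12\,\pi^{-\frac{w+\kappa}2}\,\Gamma\!\left(\frac{w+\kappa}2\right)\int_X\Phi E\,d\mu.\tag{9}$$

By (7), $J(u)=O(u^{-A})$ for every $A>2$. To treat small $u$, note that $\mathcal L_z$ has covolume 1 and dual lattice $i\mathcal L_z$. So Poisson summation on any coset of $Q\mathcal L_z$ gives, uniformly in $z$,
$$\sum_{v\in v_0+Q\mathcal L_z}\phi(uv)=(Qu)^{-2}\hat\phi(0)+O\big(u^{A-2}Z_A(z)\big).$$
The weight $\omega(d)$ and the condition $Q\mid c$ depend only on the coset. We sum over the cosets, remove the term $v=0$, and use (7). This gives constants $C_0,C_2$ such that
$$J(u)=C_2u^{-2}+C_0+O(u^{A-2})\qquad\text{for every }A>2.$$
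Splitting the integral at $u=1$, we see that the left side of (9) is $C_2/(w-2)+C_0/w$ plus an entire function. Since $1/\Gamma$ is entire, the lemma follows from (8) and (9). ∎

## 5. Division by an Euler factor

This section and the next concern arbitrary cusp forms of even weight $k\ge2$.

**Lemma 3.** *Let $g\in S_k(M,\xi)$, let $p\mid M$ be prime, and let $|\alpha|=p^{k/2-1}$. If $L(g,s)/(1-\alpha p^{-s})$ has only finitely many poles, then it equals $L(f,s)$ for some $f\in S_k(M,\xi)$.*

The hypothesis gives many zeros of $L(g,s)$. The functional equation moves them into the region of absolute convergence, where they become identities among Fourier coefficients.

*Proof.* Choose $s_0$ with $p^{s_0}=\alpha$, and put $s_j=s_0+2\pi ij/\log p$. If $\operatorname{Im}s_0$ is taken large enough, then for every $j\ge0$ the point $s_j$ is nonreal and $L(g,s_j)=0$.

Write $g|H=\sum c(n)q^n$. The gamma function has no zeros or poles off the real axis, so the functional equation gives $L(g|H,k-s_j)=0$. This series converges absolutely, because $\operatorname{Re}(k-s_j)=k/2+1$.

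Put
$$\beta=\alpha p^{-k},\qquad C(n)=\sum_{\ell\ge0}\beta^\ell c(p^\ell n),\qquad\zeta_n=e^{2\pi i\log n/\log p}.$$
Since $\beta=p^{s_j-k}$, the series $C(n)$ converges absolutely for every $n\ge1$. Grouping the terms of $L(g|H,k-s_j)$ by their part prime to $p$, we get
$$\sum_{p\nmid n}C(n)\,n^{s_0-k}\,\zeta_n^{\,j}=0\qquad(j\ge0).$$
The numbers $\zeta_n$ with $p\nmid n$ are distinct, because $\zeta_n=\zeta_{n'}$ means that $n/n'$ is a power of $p$. Fix $n_0$ prime to $p$, multiply the last equation by $\zeta_{n_0}^{-j}$, and average over $0\le j<K$. As $K\to\infty$, dominated convergence leaves only the term $n=n_0$. Hence
$$C(n)=0\qquad\text{whenever }p\nmid n.\tag{10}$$

The series $G=\sum C(n)q^n$ is the coefficientwise limit of the forms $\sum_{\ell<K}\beta^\ell U_p^\ell(g|H)$. These lie in the finite-dimensional space $S_k(M,\bar\xi)$, so $G$ does too. By definition $c(n)=C(n)-\beta C(pn)$, and by (10) we have $\sum C(pn)q^n=G(z/p)$. Thus
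$$(g|H)(z)=G(z)-\beta\,G(z/p).$$
Let $f=G|H\in S_k(M,\xi)$. The operator $|H$ sends $G(z/p)$ to
$$M^{-k/2}z^{-k}\,G\big({-1}/(Mpz)\big)=p^kf(pz).$$
Applying it to the previous identity gives $g(z)=f(z)-\alpha f(pz)$. So $L(g,s)=(1-\alpha p^{-s})L(f,s)$. ∎

## 6. What a $U_p$-eigenvalue determines

**Lemma 4.** *Let $p$ be prime, let $\xi$ be a character modulo $R$, and let $f\in S_k(pR,\xi)$ satisfy $U_pf=\epsilon\,p^{k/2-1}f$ with $\epsilon\ne0$.*

(i) *If $p\mid R$, then $f\in S_k(R,\xi)$.*

(ii) *If $p\nmid R$ and $\epsilon^2=\xi(p)$, then $f|W_p=-\epsilon f$ and $f$ is new at $p$.*

*Proof.* Let $B=\left(\begin{smallmatrix}1&0\\0&p\end{smallmatrix}\right)$. The form $f|B$ has character $\xi$ on the group $\Gamma'=\{\gamma\in\Gamma_0(R):p\mid b\}$.

Two elements of $\Gamma_0(R)$ lie in the same coset $\Gamma'\gamma$ exactly when their top rows are proportional modulo $p$. If $p\mid R$, the top left entry is prime to $p$, so the matrices $\gamma_j=\left(\begin{smallmatrix}1&j\\0&1\end{smallmatrix}\right)$ with $0\le j<p$ represent all cosets. If $p\nmid R$, there is one more representative, $\gamma_p=\left(\begin{smallmatrix}pa&1\\Rc&1\end{smallmatrix}\right)$ with $a,c$ as in (3). It satisfies $B\gamma_p=W_p$.

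All these representatives have lower right entry 1, so the trace
$$h=\sum_jf|B\gamma_j$$
lies in $S_k(R,\xi)$. The terms with $j<p$ sum to $p^{1-k/2}U_pf=\epsilon f$. This proves (i).

In case (ii) we have $h=\epsilon f+f|W_p$. The matrix $p^{-1}W_p^2$ lies in $\Gamma_0(pR)$ and has lower right entry $p+Rc$. Hence $f|W_p^2=\xi(p)f=\epsilon^2f$, and so
$$h|W_p=\epsilon h.$$
On the other hand $W_p=\left(\begin{smallmatrix}a&1\\Rc&p\end{smallmatrix}\right)\left(\begin{smallmatrix}p&0\\0&1\end{smallmatrix}\right)$, so
$$(\varphi|W_p)(z)=\xi(p)p^{k/2}\varphi(pz)\qquad\text{for all }\varphi\in S_k(R,\xi).\tag{11}$$
Thus $h(z)$ is a multiple of $h(pz)$. A nonzero cusp form cannot have this property, as its first nonzero coefficient shows. So $h=0$, that is, $f|W_p=-\epsilon f$.

Normalize the Petersson product by the volume, so that it is invariant under $\mathrm{GL}_2^+(\mathbb Q)$. Let $\varphi\in S_k(R,\xi)$. Since $\varphi|\gamma_j=\varphi$, the $p+1$ products $\langle f|B\gamma_j,\varphi\rangle$ are equal. Their sum is $\langle h,\varphi\rangle=0$, and the last of them is $-\epsilon\langle f,\varphi\rangle$. So $f$ is orthogonal to $\varphi$. Applying $W_p$ to both forms and using (11) shows that $f$ is also orthogonal to $\varphi(pz)$. ∎

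## 7. Proof of the theorem

**Part (a).** Put $k=2\lambda$ and let $g$ be the form of Lemma 1. By (5),
$$L(g,s)=D(s)\prod_{p\mid P}(1-\alpha_pp^{-s}).$$
For $p\mid P$ we have $p\nmid Nt$, so $|\alpha_p|=p^{k/2-1}$. By Lemma 2, $D(s)$ has finitely many poles. So Lemma 3 removes the factors $1-\alpha_pp^{-s}$ one at a time, and shows that
$$f=\mathcal S_t(F)\in S_k(m^4N,\psi^2).$$

By (5), $U_pf=\omega(p)p^{k/2-1}f$ for each $p\mid P$. The integers $m$ and $P$ have the same prime factors, and $\psi^2$ is defined modulo $N$. Repeated use of Lemma 4(i) therefore gives $f\in S_k(PN,\psi^2)$.

Finally, $\omega(p)^2=\psi(p)^2$ for $p\mid P$. Lemma 4(ii), with $R=PN/p$, shows that $f$ is new at $p$ and that $f|W_p=-\omega(p)f$. By (4), this is the stated eigenvalue.

**Part (b).** This is an identity of formal power series. Put $F^\flat=\sum\chi(n)a(tn^2)q^n$. Then (1) says that
$$\mathcal S_t(F)=\prod_{\ell\text{ prime}}(1-\alpha_\ell V_\ell)^{-1}F^\flat.$$
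Let $p\nmid P$, and let $\Pi=1-V_pU_p$ be the projection onto exponents prime to $p$. Evaluate (2) at $tn^2$. Using (4), and the fact that $p^2\mid tn^2$ only if $p\mid n$, we find
$$(T_{p^2}F)^\flat=\chi(p)\,(T_p+\alpha_p\Pi)\,F^\flat.$$
Since $U_pV_p=1$, we have $\Pi V_p=0$ and $T_pV_p-V_pT_p=\Pi$. Hence
$$(T_p+\alpha_p\Pi)(1-\alpha_pV_p)=(1-\alpha_pV_p)\,T_p,$$
or equivalently
$$(1-\alpha_pV_p)^{-1}(T_p+\alpha_p\Pi)=T_p\,(1-\alpha_pV_p)^{-1}.$$
As $T_p$ commutes with $V_\ell$ for $\ell\ne p$, it follows that $\mathcal S_t(T_{p^2}F)=\chi(p)\,T_p\,\mathcal S_t(F)$. ∎
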